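\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LA}{\langle\!\langle}
\newcommand{\RA}{\rangle\!\rangle}

\begin{document}
\title[The q-deformed Gelfand-Dickey structure]{The q-deformed Gelfand-Dickey structure via normalized gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirozerski and Semenov-Tian-Shansky proved that exactly one quadratic r-matrix bracket on q-pseudodifference symbols restricts to monic operators and generates the q-KdV hierarchy, and that it agrees with the q-difference Drinfeld-Sokolov reduction and with the Frenkel-Reshetikhin bracket. We give a short self-contained proof, treating integer and generic complex degrees together.
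\end{abstract}
\maketitle

\section{Introduction}

The second Hamiltonian structure of the generalized KdV hierarchy can be constructed from scalar operators, by means of the Adler map \cite{A,GD}
\begin{equation}\label{adler}
X\longmapsto (LX)_{(+)}L-L(XL)_{(+)} .
\end{equation}
It can also be obtained from first order matrix operators by the Drinfeld-Sokolov reduction \cite{DS}, or from the center of an affine algebra at the critical level. In the q-difference case the last construction was found first, by Frenkel and Reshetikhin \cite{FR}, and Frenkel \cite{F} introduced the corresponding Lax equations
\[
\frac{dL}{dt}=\big[L^{m/n}_{(+)},L\big],\qquad L=D^n+u_{n-1}D^{n-1}+\dots+u_0 .
\]
The reduction, which now requires an elliptic r-matrix, was carried out in \cite{FRS,SS}.

The scalar construction is due to Pirozerski and Semenov-Tian-Shansky \cite{PS}. They showed that a natural class of quadratic brackets contains exactly one that restricts to these operators and makes $\frac nm\Tr L^{m/n}$ the Hamiltonians of the Lax equations. They identified it with the brackets of \cite{FRS,SS} and \cite{FR}, and extended existence and uniqueness to symbols of generic complex degree.

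The longest part of their proof is the comparison with the reduction. It takes nine auxiliary statements, which compute the matrix gradients entry by entry, diagonalize the elliptic r-matrix, evaluate six sums over roots of unity, and resum the remaining terms. Their sequel \cite{PS2} also uses this diagonalization. Among related works, the scalar bracket is obtained by Dirac reduction in \cite{O,DKVW}, and the reduced bracket is studied in coordinates in \cite{CS}. The closest later result is that of Izosimov and Mar\'\i{} Beffa \cite{IM}. They prove a comparison theorem on a periodic lattice by matching the evolutions of polygons induced by the two brackets, building on \cite{MW}.

Our purpose is to prove Theorems 2.7, 2.13, 2.23 and 3.7 of \cite{PS} without these computations. The gradient $X$ of a functional on monic operators is not unique, and we normalize it so that $LX$ and $XL$ have the same term of order zero. This removes the nonlocal terms from both sides of the comparison. The scalar bracket becomes the map (\ref{adler}), while the elliptic operator is applied to an explicit coboundary and need not be inverted. The matrix gradient factors as a column times $X$ times a row, so no entries have to be calculated. Finally, two operators of order less than $n$ are equal once they agree modulo $L$, so only the first row of one matrix is needed. Uniqueness reduces to testing a linear map on two families of vectors, by an argument that is the same for all degrees.

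Several ingredients are borrowed. The normalization imitates the residue condition used for differential operators without subleading term \cite{Di}. The column and the row come from the quasideterminant description of $L$; see \cite{DS,DKV}. For companion matrices our gradient is the one in \cite[Lemma 2.16]{PS}, and the matrix $Z$ below is used in \cite{PS,PS2}. Comparing vector fields through their effect on a scalar solution is the approach of \cite{MW,IM}. Dressing is classical, and the last section is a form of the standard r-matrix argument \cite{S,LP}. We prove everything that we use.

\section{The quadratic bracket and the q-KdV hierarchies}

\subsection{Notation}

Put $K=\C((z^{-1}))$. Fix $q$ with $0<|q|<1$ and a value of $\ln q$. For $f\in K$ and $\alpha\in\C$, let $(h^\alpha f)(z)=f(q^\alpha z)$, and let $\int f$ be the constant term of $f$. The adjoint of $h^\alpha$ for the form $\int fg$ is $h^{-\alpha}$. We call $\alpha$ \emph{generic} if $\alpha\ln q/2\pi i\notin\mathbb{Q}$; all nonzero integers are generic. Since $1-h^\alpha$ multiplies $z^k$ by $1-q^{k\alpha}$, for generic $\alpha$
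\begin{equation}\label{coh}
\ker(1-h^\alpha)=\C,\qquad 1-h^\alpha\ \text{ is invertible on }\ \{f:\textstyle\int f=0\}.
\end{equation}

Let $\Psi_\alpha$ be the space of series $\sum_{i\le N}a_iD^{\alpha+i}$ with $a_i\in K$, multiplied by the rule $D^\alpha a=(h^\alpha a)D^\alpha$. Thus $\Psi_\alpha\Psi_\beta\subset\Psi_{\alpha+\beta}$, and for integer $n$ the space $\Psi_n=\Psi_0$ is the algebra of q-pseudodifference operators. Split it as $J_+\oplus K\oplus J_-$ according to the sign of the power of $D$. We write $A_\pm=P_\pm A$ and $A_0=P_0A$ for the components of $A$, and put $A_{(\pm)}=A_\pm+A_0$. Also put
\[
K[D]=J_+\oplus K,\qquad \Tr A=\textstyle\int A_0,\qquad P_0'A=A_0-\Tr A .
\]
The pairing $\Tr XY=\Tr YX$ of $\Psi_\alpha$ with $\Psi_{-\alpha}$ is nondegenerate.

Let $G_\alpha=D^\alpha+J_-D^\alpha$ be the set of monic symbols of degree $\alpha$, and let $\M_n=G_n\cap K[D]$ for $n\ge1$. From now on $\alpha$ is generic, and
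\[
\cM=G_\alpha,\qquad\text{or}\qquad \alpha=n\ \text{ and }\ \cM=\M_n .
\]

The gradient $d\varphi\in\Psi_{-\alpha}$ of a functional on $\Psi_\alpha$ is defined by $\delta\varphi=\Tr(d\varphi\,\delta L)$. For a functional on $\cM$ it is defined modulo the annihilator of the tangent space of $\cM$. This annihilator contains $D^{-\alpha}K$.

To be definite, our functionals are traces of finite expressions built from $L$ and fixed symbols by sums, products, the projections $P_\pm,P_0$, and operators in $K$ that have adjoints. Their gradients are again such expressions, so this class is closed under the brackets below. They are polynomial on finite-dimensional affine subspaces, so their mixed derivatives commute. The class contains the Fourier coefficients of the coefficients of $L$ and, on $\cM$, the Hamiltonians defined next.

\subsection{Fractional powers and their traces}

\begin{lemma}
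Each $L\in G_\alpha$ has a unique representation $L=W\Lambda W^{-1}$ with
\[
W=1+\sum_{k\ge1}W_kD^{-k},\quad \textstyle\int W_k=0,\qquad
\displaystyle\Lambda=D^\alpha\Big(1+\sum_{k\ge1}c_kD^{-k}\Big),\quad c_k\in\C .
\]
\end{lemma}

\begin{proof}
The coefficient of $D^{\alpha-k}$ in $LW=W\Lambda$ expresses $c_k+(1-h^\alpha)W_k$ through $L$ and the $W_j,c_j$ with $j<k$. Apply (\ref{coh}).
\end{proof}

Define $\Lambda^\beta$ by the binomial series, and put $L^\beta=W\Lambda^\beta W^{-1}\in G_{\alpha\beta}$. Then $\beta\mapsto L^\beta$ is a one-parameter subgroup through $L$, so these are the powers used in \cite{PS}. Moreover $(L^\beta)^\gamma=L^{\beta\gamma}$ if $\alpha\beta$ is generic. For $m\ge1$ put
\[
H_m=\frac\alpha m\Tr L^{m/\alpha}=\frac\alpha m\Tr\Lambda^{m/\alpha}.
\]
Since $W^{-1}(\delta L)W=\delta\Lambda+[W^{-1}\delta W,\Lambda]$ and symbols with constant coefficients commute, we have $\Tr(L^{m/\alpha-1}\delta L)=\Tr(\Lambda^{m/\alpha-1}\delta\Lambda)=\delta H_m$. Hence we may take
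\begin{equation}\label{dH}
dH_m=L^{m/\alpha-1}.
\end{equation}

\subsection{Existence and uniqueness of the Hamiltonian structure}

Equip $\mathfrak d=\Psi_0\oplus\Psi_0$ with the form $\LA x,y\RA=\Tr x_1y_1-\Tr x_2y_2$, and put $\nabla\varphi=(L\,d\varphi,\ d\varphi\,L)\in\mathfrak d$. The brackets considered in \cite{PS} are
\begin{equation}\label{class}
\{\varphi,\psi\}=\LA R\nabla\varphi,\nabla\psi\RA,\qquad
R=\begin{pmatrix}r+aP_0&bP_0\\ cP_0&r+dP_0\end{pmatrix}.
\end{equation}
Here $r=\frac12(P_+-P_-)$, and $a,b,c,d$ are operators in $K$ with $a^*=-a$, $d^*=-d$, $c^*=b$, so that $R$ is skew. Every such bracket satisfies the Jacobi identity; we postpone the proof to Section~\ref{sJ}.

For $X\in\Psi_{-\alpha}$ put
\[
V_X=AL-LB,\quad\text{where }(A,B)=R(LX,XL),
\]
and write
\[
p=(LX)_0,\qquad p'=(XL)_0 .
\]
Note that $\int p=\int p'$. We have $\{\varphi,\psi\}=\Tr(V_{d\varphi}\,d\psi)$, so $V_{d\varphi}$ is the Hamiltonian vector field of $\varphi$. The subspace $\cM$ is a \emph{Poisson submanifold} if all $V_X$ are tangent to it at its points. Since $\Tr(V_XY)=-\Tr(V_YX)$, this is equivalent to
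\begin{equation}\label{ann}
V_X=0\quad\text{whenever $L\in\cM$ and $X$ annihilates the tangent space of $\cM$.}
\end{equation}

\begin{theorem}\label{main}
Exactly one Poisson bracket of the form (\ref{class}) on $\Psi_\alpha$ has the following properties:
\begin{itemize}
\item[1)] $\cM$ is a Poisson submanifold;
\item[2)] on $\cM$ the Hamiltonians $H_m$ are in involution and generate the equations $dL/dt=[L^{m/\alpha}_{(+)},L]$.
\end{itemize}
It is given by
\begin{equation}\label{abcd}
a=-d=\frac12\,\frac{1+h^\alpha}{1-h^\alpha}P_0',\qquad b=\frac12-a,\qquad c=\frac12+a .
\end{equation}
\end{theorem}

\begin{remark}
For $\cM=\M_n$ this is \cite[Theorem 2.7]{PS}. For $\cM=G_\alpha$ it gives \cite[Theorem 3.7]{PS}, where gradients are recorded by $D^\alpha X$ and condition 1) appears in the form (\ref{ann}). It is the bracket that is unique, and not the matrix $R$. Of condition 2), the uniqueness proof uses only the equation for $m=1$.
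\end{remark}

\begin{proof}[Proof of the theorem]
\emph{Existence.} Adding a multiple of $(LX,XL)$ to $(A,B)$ does not change $V_X$. For the operators (\ref{abcd}), adding $\pm\frac12(LX,XL)$ gives
\begin{align}
V_X&=\big(g+(LX)_+\big)L-L\big(g+(XL)_+\big)\label{Vp}\\
&=\big(g-(LX)_{(-)}\big)L-L\big(g-(XL)_{(-)}\big),\label{Vm}
\end{align}
where $g=\frac12(p+p')+a(p-p')$. Since $\int(p-p')=0$,
\begin{equation}\label{g}
(1-h^\alpha)g=p-h^\alpha p'.
\end{equation}
Let $L\in\cM$. By (\ref{Vm}), $V_X$ has order at most $\alpha$, and its coefficient at $D^\alpha$ is $(g-p)-h^\alpha(g-p')$, which vanishes by (\ref{g}). If $L\in\M_n$, then also $V_X\in K[D]$ by (\ref{Vp}). This proves 1).

Call $X$ \emph{normalized} if $p=p'$. In that case $g=p$, and (\ref{Vp}) becomes
\begin{equation}\label{Ad}
V_X=(LX)_{(+)}L-L(XL)_{(+)} .
\end{equation}
The gradient (\ref{dH}) is normalized, with $LX=XL=L^{m/\alpha}$, so (\ref{Ad}) is the Lax equation. Moreover $\{H_m,H_k\}=\Tr\big([L^{m/\alpha}_{(+)},L]\,L^{k/\alpha-1}\big)=0$. This proves 2).

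\emph{Uniqueness.} For two brackets satisfying 1) and 2), the two fields $V_X$ differ by $sL-Lt$, where $(s,t)=E(p,p')$. Here $E:K^2\to K^2$ is the difference of the two matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. It suffices to show that the linear space $N=E^{-1}\big(\C\cdot(1,1)\big)$ contains every pair with $\int p=\int p'$.

Suppose that the two fields agree for some $X$ at a point $L=D^\alpha+uD^{\alpha-1}+\cdots$ with $u\ne0$. The two leading coefficients of $sL=Lt$ give $s=h^\alpha t=h^{\alpha-1}t$. Hence $s=t\in\C$, that is, $(p,p')\in N$. We use this twice.

First take $L=D^\alpha+D^{\alpha-1}$ and $X=D^{-\alpha}f$. Both fields vanish by (\ref{ann}), so $(f,h^{-\alpha}f)\in N$ for all $f\in K$.

Next take $L=(D+f)^\alpha\in\cM$, with $f$ nonconstant, and $X=dH_1$. The fields agree by 2), and $LX=XL=D+f$. The coefficient of $D^\alpha$ in $[L,D+f]=0$ gives $(1-h)u=(1-h^\alpha)f\ne0$, so $u\neq0$. Thus $(f,f)\in N$. Nonconstant series span $K$, so this holds for all $f$.

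Finally, if $\int p=\int p'$, solve $(1-h^{-\alpha})f=p-p'$ by (\ref{coh}). Then
\[
(p,p')=(f,h^{-\alpha}f)+(p-f,p-f)\in N.\qedhere
\]
\end{proof}

\begin{lemma}\label{norm}
At each point of $\cM$, every functional on $\cM$ has a normalized gradient.
\end{lemma}

\begin{proof}
Adding $D^{-\alpha}f$ to a gradient changes $p-p'$ by $(1-h^{-\alpha})f$. Apply (\ref{coh}).
\end{proof}

\section{Comparison with the q-difference Drinfeld-Sokolov reduction}

\subsection{The reduced bracket}

We recall the definitions of \cite{FRS,SS} in the form used in \cite{PS}. Let $\mathfrak g$ be the algebra of $n\times n$ matrices over $K$, with the form $\langle A,B\rangle=\int\tr AB$. Let $\mathfrak b_-$ be the lower triangular matrices and $\mathfrak n_-=\mathfrak b_-^\perp$ the strictly lower triangular ones. Denote by $\cP_\pm$ the projections onto the strictly upper and strictly lower parts. Denote by $\cP_0'$ the orthogonal projection onto the diagonal matrices $T$ with $\int\tr T=0$. Put
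\[
\theta\diag(t_1,\dots,t_n)=\diag(ht_n,ht_1,\dots,ht_{n-1}).
\]
The operator $\theta$ is orthogonal, $\ker(1-\theta)=\C\cdot I$, and $1-\theta$ is invertible on the image of $\cP_0'$. The elliptic r-matrix
\[
\hat r=\frac12\Big(\cP_+-\cP_-+\frac{1+\theta}{1-\theta}\cP_0'\Big)
\]
is skew and commutes with $h$. Put $\hat r_\pm=\hat r\pm\frac12$. With $\nabla F=(\cL\,dF,\ dF\,\cL)$ and $\LA x,y\RA=\langle x_1,y_1\rangle-\langle x_2,y_2\rangle$, define a skew bracket on functionals of $\cL\in\mathfrak g$ by
\begin{equation}\label{S}
\{F_1,F_2\}_S=\LA R_S\nabla F_1,\nabla F_2\RA,\qquad
R_S=\begin{pmatrix}\hat r&-h\hat r_+\\ \hat r_-h^{-1}&-\hat r\end{pmatrix}.
\end{equation}

Let $\Y_n\subset\mathfrak g$ consist of the matrices with ones on the superdiagonal and zeros above it. Its tangent space is $\mathfrak b_-$, and lower unipotent matrices act on it by $\cL\mapsto(hS)\cL S^{-1}$. The quotient is identified with $\M_n$ through companion matrices. The reduced bracket of two functionals on $\M_n$ is, by definition, the bracket (\ref{S}) of gauge invariant extensions of their pullbacks, evaluated on $\Y_n$.

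We describe the quotient map directly. Let $e_1,\dots,e_n$ be the standard columns, and put $\Delta=D-\cL$.

\begin{lemma}
For $\cL\in\Y_n$ there are a unique $L=\pi(\cL)\in\M_n$, a unique column $v$ and a unique row $w$, with entries in $K[D]$, such that
\begin{equation}\label{vw}
\Delta v=e_nL,\qquad w\Delta=Le_1^T,\qquad v_1=w_n=1 .
\end{equation}
The map $\pi$ is gauge invariant, sends the companion matrix of $L$ to $L$, and has differential
\begin{equation}\label{dpi}
d\pi(\xi)=-w\xi v,\qquad \xi\in\mathfrak b_- .
\end{equation}
\end{lemma}

\begin{proof}
The first $n-1$ rows of the first equation determine $v_2,\dots,v_n$ in turn, with $v_i$ monic of order $i-1$. The last row defines $L\in\M_n$. In the same way the second equation determines $w$ and an operator on its right-hand side. This operator equals $w\Delta v=L$.

A gauge transformation replaces $\Delta$ by $(hS)\Delta S^{-1}$ and $v$ by $Sv$, and leaves $L$ unchanged. For a companion matrix, $v_i=D^{i-1}$. Finally, vary the first equation to get $\Delta\,\delta v-\xi v=e_n\delta L$, multiply by $w$, and use $w\Delta\,\delta v=L\,\delta v_1=0$.
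\end{proof}

\begin{theorem}\label{DS}
Let $F_1,F_2$ be functionals on $\mathfrak g$ whose restrictions to $\Y_n$ are $\varphi_1\circ\pi$ and $\varphi_2\circ\pi$. Then
\[
\{F_1,F_2\}_S=\{\varphi_1,\varphi_2\}\circ\pi\quad\text{on }\Y_n,
\]
where the bracket on the right is that of Theorem \ref{main}. In particular, the latter coincides with the reduced bracket.
\end{theorem}

\begin{proof}
Fix $\cL\in\Y_n$. For $G\in\mathfrak g$ put
\[
Z=h^{-1}(\cL G)-G\cL,\qquad M=\hat r_-Z-G\cL=\hat r_+Z-h^{-1}(\cL G).
\]
Then $R_S(\cL G,G\cL)=(h\hat r_+Z,\ \hat r_-Z)-\frac12(\cL G,G\cL)$. Therefore $\{F_1,F_2\}_S=\langle\xi_{dF_1},dF_2\rangle$, where
\begin{equation}\label{xi}
\xi_G=(h\hat r_+Z)\cL-\cL(\hat r_-Z)=(hM)\cL-\cL M=\Delta M-(hM)\Delta .
\end{equation}

\emph{Step 1: if $Z\in\mathfrak b_-$, then $\xi_G\in\mathfrak b_-$.} Since $\int\tr Z=0$, the diagonal part of $Z$ is $\cP_0'Z$. Put $T=(1-\theta)^{-1}\cP_0'Z=\diag(t_1,\dots,t_n)$. Then
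\[
\hat r_+Z=T,\qquad \hat r_-Z=\theta T-\cP_-Z .
\]
By the first expression in (\ref{xi}), $\xi_G$ vanishes above the superdiagonal, and its $(i,i+1)$ entry is $ht_i-(\theta T)_{i+1,i+1}=0$.

\emph{Step 2: the gradient.} Let $X$ be a normalized gradient of $\varphi_1$ at $L=\pi(\cL)$, as in Lemma \ref{norm}. Put $\Gamma=vXw$ and $G=-\Gamma_0$, where the subscript $0$ denotes the coefficient of $D^0$, taken entrywise. By (\ref{dpi}) and the cyclicity of the trace, $dF_1\in G+\mathfrak n_-$.

By (\ref{vw}), $\Delta\Gamma=e_nLXw$ and $\Gamma\Delta=vXLe_1^T$. Their terms of order zero give
\begin{equation}\label{GL}
\cL G=e_n(LXw)_0-(D\Gamma)_0,\qquad G\cL=(vXL)_0\,e_1^T-(\Gamma D)_0 .
\end{equation}
As $(D\Gamma)_0=h(\Gamma D)_0$, it follows that
\begin{equation}\label{Z}
Z=e_n\,h^{-1}(LXw)_0-(vXL)_0\,e_1^T .
\end{equation}
This matrix is supported in the last row and the first column, so it lies in $\mathfrak b_-$. Adding an element of $\mathfrak n_-$ to $G$ keeps $Z$ in $\mathfrak b_-$. By Step 1, both $\xi_G$ and $\xi_{dF_1}$ lie in $\mathfrak b_-$, and for the same reason so does $\xi_{dF_2}$. Skew-symmetry now gives
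\[
\{F_1,F_2\}_S=-\langle\xi_{dF_2},dF_1\rangle=-\langle\xi_{dF_2},G\rangle
=\langle\xi_G,dF_2\rangle=\Tr\big(d\pi(\xi_G)\,d\varphi_2\big).
\]
It remains to prove that $d\pi(\xi_G)=V_X$.

\emph{Step 3: the first row of $M$.} Put $E_{ii}=e_ie_i^T$. Since $p=p'$, the diagonal part of (\ref{Z}) is
\[
(h^{-1}p)E_{nn}-pE_{11}=(1-\theta)\,\theta^{-1}(pE_{11}).
\]
Hence $\theta T=pE_{11}+\kappa I$ for some $\kappa\in\C$. By (\ref{GL}), the first row of $M=\theta T-\cP_-Z-G\cL$ is
\begin{equation}\label{row}
e_1^TM=(p+\kappa)e_1^T-pe_1^T+(XwD)_0=\kappa e_1^T+(XwD)_0 .
\end{equation}

\emph{Step 4: reduction modulo $L$.} Let $\equiv$ denote congruence modulo the left ideal $K[D]L$. For any row $y$ with entries in $\Psi_0$ we have $(yD)_0=(y\Delta)_{(+)}-y_{(+)}\Delta$. Take $y=Xw$, multiply by $v$ on the right, and use (\ref{vw}):
\[
(XwD)_0\,v=(XL)_{(+)}-X_{(+)}L\equiv(XL)_{(+)} .
\]
By (\ref{dpi}), the last expression in (\ref{xi}), and then (\ref{vw}), (\ref{row}) and (\ref{Ad}),
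\[
d\pi(\xi_G)=w(hM)e_n\,L-L\,e_1^TMv\equiv-L(XL)_{(+)}\equiv V_X .
\]
Both $d\pi(\xi_G)$ and $V_X$ are tangent to $\M_n$, so they have order less than $n$. A nonzero element of $K[D]L$ has order at least $n$. Hence they are equal.
\end{proof}

\subsection{The bracket in terms of generating functions}

\begin{theorem}
Put $u_n=1$ and $\delta(x)=\sum_{m\in\mathbb Z}x^m$. On $\M_n$, for $0\le i,j<n$,
\begin{align*}
\{u_i(z),u_j(w)\}={}&\sum_{m\ne0}\frac{(1-q^{m(n-i)})(1-q^{mj})}{1-q^{mn}}\Big(\frac wz\Big)^mu_i(z)u_j(w)\\
&+\sum_{s=1}^{\min(n-i,j)}\delta\Big(\frac{q^sw}z\Big)u_{i+s}(w)u_{j-s}(z)\\
&-\sum_{s=1}^{\min(n-i,j)}\delta\Big(\frac{q^{j-i-s}w}z\Big)u_{i+s}(z)u_{j-s}(w).
\end{align*}
\end{theorem}

For $t_i=(-1)^iu_{n-i}$ these are the Frenkel-Reshetikhin relations \cite{FR}, in the conventions of \cite[Section 3.3]{F}.

\begin{proof}
The functional $\int fu_i$ has gradient $X=D^{-i}f$, for which
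\[
LX=\sum_su_{i+s}(h^sf)D^s,\qquad XL=\sum_sh^{-i}(fu_{i+s})D^s .
\]
Equation (\ref{g}) reads $(1-h^n)g=(1-h^{n-i})(fu_i)$. The coefficient of $D^j$ in (\ref{Vp}) is therefore
\[
u_j\,\frac{(1-h^j)(1-h^{n-i})}{1-h^n}P_0'(fu_i)
+\sum_{s=1}^{\min(n-i,j)}\Big(u_{i+s}\,h^s(fu_{j-s})-u_{j-s}\,h^{j-i-s}(fu_{i+s})\Big).
\]
This is the stated formula, because $h^k$ has integral kernel $\delta(q^kw/z)$.
\end{proof}

\section{Jacobi identity for the quadratic brackets}\label{sJ}

\begin{theorem}
Every bracket (\ref{class}) on $\Psi_\alpha$ satisfies the Jacobi identity.
\end{theorem}

\begin{proof}
The Lie algebra $\mathfrak d$ acts on $\Psi_\alpha$ by $x\cdot L=x_1L-Lx_2$. The derivatives $\partial_x\varphi=\LA x,\nabla\varphi\RA$ along this action satisfy $[\partial_x,\partial_y]=-\partial_{[x,y]}$. The trilinear form $\Omega(x,y,z)=\LA[x,y],z\RA$ is alternating.

Fix a point $L$, and let $\eta_i\in\mathfrak d$ be the value of $R\nabla\varphi_i$ there. Since $R$ is constant and skew, at this point
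\[
\{\varphi_1,\{\varphi_2,\varphi_3\}\}
=\partial_{\eta_1}\LA R\nabla\varphi_2,\nabla\varphi_3\RA
=\partial_{\eta_1}\partial_{\eta_2}\varphi_3-\partial_{\eta_1}\partial_{\eta_3}\varphi_2 .
\]
The sum over cyclic permutations is
\[
\sum_{\rm cyc}[\partial_{\eta_1},\partial_{\eta_2}]\varphi_3
=-\sum_{\rm cyc}\Omega(R\nabla\varphi_1,R\nabla\varphi_2,\nabla\varphi_3).
\]

We claim that for all $x,y,z\in\mathfrak d$
\begin{equation}\label{YB}
\Omega(Rx,Ry,z)+\Omega(x,Ry,Rz)+\Omega(Rx,y,Rz)=-\tfrac14\Omega(x,y,z).
\end{equation}
Put $\mathfrak d_\pm=J_\pm\oplus J_\pm$ and $\mathfrak d_0=K\oplus K$. Then $R=\pm\frac12$ on $\mathfrak d_\pm$, and $R\mathfrak d_0\subset\mathfrak d_0$. We may assume that each argument lies in one of these three spaces. The form $\Omega$ vanishes on $\mathfrak d_0+\mathfrak d_+$, since commutators there lie in $\mathfrak d_+$, and likewise on $\mathfrak d_0+\mathfrak d_-$. As both sides of (\ref{YB}) are alternating, only the case $x\in\mathfrak d_+$, $y\in\mathfrak d_-$ remains. There the first term is $-\frac14\Omega(x,y,z)$ and the other two cancel.

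Thus, with $X_i=d\varphi_i$, the cyclic sum equals
\[
\tfrac14\Omega(\nabla\varphi_1,\nabla\varphi_2,\nabla\varphi_3)
=\tfrac14\Tr\big([LX_1,LX_2]LX_3\big)-\tfrac14\Tr\big([X_1L,X_2L]X_3L\big),
\]
which is zero by the cyclicity of the trace.
\end{proof}

\end{document}
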